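# Stability of the viscous Faraday problem from one linear estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altizio, Tice, Wu and Yasuda proved that a flat viscous layer on a vertically oscillating plate is nonlinearly stable, with or without surface tension, when the oscillation is weak. We give a simpler proof of their theorems, in the same function spaces and with the same decay rates. It rests on one linear estimate, uniform in the surface tension, and on the contraction principle. It uses no local existence theorem and no continuation argument. It also enlarges the stable regime: only the acceleration $A\omega^2$ of the plate has to be small.

## 1. Introduction

### 1.1 The problem

Let $\Sigma=(L_1\mathbb T)\times(L_2\mathbb T)$ and $\Omega=\Sigma\times(-b,0)$, with top $\Sigma$ and bottom $\Sigma_b$. Primes on vectors and operators denote horizontal parts. For a surface function $\eta$, always of mean zero, put
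$$\varphi=E\eta:=(1+x_3/b)\,e^{x_3|\nabla'|}\eta,\qquad M=I+e_3\otimes\nabla\varphi,\qquad \mathcal A=M^{-\top},\qquad J=1+\partial_3\varphi .$$
Let $\mathbb Du=\nabla u+\nabla u^\top$. A subscript $\mathcal A$ means that $\nabla$ is replaced by $\mathcal A\nabla$. In the frame of the plate, flattened by $x\mapsto x+\varphi e_3$, the Faraday problem of [ATWY] is
$$
\begin{cases}
u_t-J^{-1}\varphi_t\partial_3u+u\cdot\nabla_{\mathcal A}u+\nabla_{\mathcal A}p-\mu\operatorname{div}_{\mathcal A}\mathbb D_{\mathcal A}u=0,\quad \operatorname{div}_{\mathcal A}u=0&\text{in }\Omega,\\
\eta_t=u\cdot\mathbf n,\quad (pI-\mu\mathbb D_{\mathcal A}u)\mathbf n=\big((g+a(t))\eta-\sigma\mathfrak H(\eta)\big)\mathbf n&\text{on }\Sigma,\\
u=0&\text{on }\Sigma_b.
\end{cases}\tag{1}
$$
Here $g,\mu>0$, $\mathbf n=(-\nabla'\eta,1)$ and $\mathfrak H(\eta)=\operatorname{div}'\big(\nabla'\eta/\sqrt{1+|\nabla'\eta|^2}\big)$. A plate at height $Af(\omega t)-b$, with $f$ smooth and periodic, gives $a(t)=A\omega^2f''(\omega t)$. We allow any smooth $a:\mathbb R\to\mathbb R$.

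Up to equivalence, the functionals of [ATWY] are $\mathcal F_n=\|\eta\|^2_{H^{2n+1/2}}$ and
$$
\begin{aligned}
\mathcal E_n={}&\sum_{j=0}^n\|\partial_t^ju\|^2_{H^{2n-2j}}+\sum_{j=0}^{n-1}\|\partial_t^jp\|^2_{H^{2n-2j-1}}+\|\eta\|^2_{H^{2n}}+\sigma\|\eta\|^2_{H^{2n+1}}+\sum_{j=1}^n\|\partial_t^j\eta\|^2_{H^{2n-2j+3/2}},\\
\mathcal D_n={}&\sum_{j=0}^n\|\partial_t^ju\|^2_{H^{2n-2j+1}}+\sum_{j=0}^{n-1}\|\partial_t^jp\|^2_{H^{2n-2j}}+\|\eta\|^2_{H^{2n-1/2}}+\sigma^2\|\eta\|^2_{H^{2n+3/2}}\\
&+\sum_{j=1}^2\Big(\|\partial_t^j\eta\|^2_{H^{2n-j}}+\sigma^2\|\partial_t^j\eta\|^2_{H^{2n-2j+5/2}}\Big)+\sum_{j=3}^{n+1}\|\partial_t^j\eta\|^2_{H^{2n-2j+5/2}} .
\end{aligned}
$$
The *energy class* consists of the solutions with $\sup_{[0,T]}\mathcal E_n+\int_0^T\mathcal D_n<\infty$ for all $T$. The size of the data is
$$\delta_n^2=\|u_0\|^2_{H^{2n}}+\|\eta_0\|^2_{H^{2n+1/2}}+\sigma\|\nabla'\eta_0\|^2_{H^{2n}} .$$
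As usual [GT1], the data are *$n$-compatible* if $\operatorname{div}_{\mathcal A}u=0$ at $t=0$, and the no-slip and tangential stress conditions hold at $t=0$ together with their first $n-1$ formal time derivatives. These derivatives are constructed in Section 6.

### 1.2 Results

In Theorems A and B, $a_*>0$ is arbitrary. The positive constants $\kappa,\lambda,C$ may depend on $a_*$, but $\gamma>0$ does not.

**Theorem A.** Fix $\sigma>0$. There are $\gamma,\kappa,\lambda,C$ with the following property. If $\sup|a|\le\gamma$, $\|a\|_{C^1}\le a_*$, and the data are $1$-compatible with $\delta_1\le\kappa$, then (1) has a unique global solution in the energy class, and
$$\sup_{t\ge0}e^{2\lambda t}\mathcal E_1+\int_0^\infty e^{2\lambda t}\mathcal D_1\,dt\le C\delta_1^2 .$$

**Theorem B.** Let $n\ge4$. There are $\gamma,\kappa,C$, independent of $\sigma\in[0,1]$, with the following property. If $\sup|a|\le\gamma$, $\|a\|_{C^n}\le a_*$, and the data are $n$-compatible with $\delta_n\le\kappa$, then (1) has a unique global solution in the energy class, and
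$$\sum_{m=2}^n\sup_{t\ge0}\,(1+t)^{4(n-m)}\mathcal E_m+\int_0^\infty\mathcal D_n\,dt+\sup_{t\ge0}\frac{\mathcal F_n}{1+t}\le C\delta_n^2. \tag{2}$$

**Theorem C.** In Theorem B, let $\sigma_i\to0$ and let the corresponding data converge in $H^{2n}\times H^{2n+1/2}$. Then the limit data are $n$-compatible for $\sigma=0$, and the solutions converge to the solution with $\sigma=0$ and these data. The convergence holds in every space into which the space defined by the left side of (2), with $\sigma=0$, embeds compactly.

These statements contain the three main results of [ATWY], Theorems 2.3–2.5. Those results assume that $\sum_{\ell=2}^{n+2}A\omega^\ell$ is small, with $n=1$ or $n=2N\ge6$. This makes $\|a\|_{C^n}$ small, so we may take $a_*=1$. Their decay rate $(1+t)^{-(4N-8)}$ is the case $m=N+2$. Their bounds in terms of the initial energy follow from $\delta_n^2\lesssim\mathcal E_n(0)+\mathcal F_n(0)$ and, for fixed $\sigma>0$, from $\delta_1^2\lesssim\mathcal E_1(0)$.

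### 1.3 Earlier work and what is new

For $a=0$, Beale [B1, B2] introduced the flattening used above and solved such problems by iteration in parabolic Sobolev spaces. In the periodic case, Nishida, Teramoto and Yoshihara [NTY] proved exponential decay for $\sigma>0$. Cheng and Zheng [CZ] treat $H^2\times H^3$ data by an energy method. For $\sigma=0$, Hataya [H] obtained a fixed algebraic rate. Guo and Tice [GT2] obtained almost exponential decay with their two-tier energy method, and Tan and Wang [TW] proved the limit $\sigma\to0$. Gui [G] and Wang [W] refined the energy method in the infinite slab.

For $a\ne0$, the only proof I know is that of [ATWY]. It combines two forms of the nonlinear energy identity, two elliptic comparison theorems, a transport estimate and the two-tier bootstrap. It quotes most nonlinear estimates and the continuation argument from other papers, and it states two local existence theorems without proof.

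The proof below replaces that scheme with three observations.

1. One *linear* estimate (Proposition 2) holds at every regularity level, uniformly in $\sigma$. Its energy identity is never differentiated in time. This is why only $\sup|a|$ must be small.
2. The commutator of the linear operator with a time weight is controlled by the same estimate one level higher. So each derivative buys one power of $t$, and the decay rates come from the linear theory.
3. In the resulting weighted spaces, one product inequality makes the nonlinearity a convergent power series. Only the transport term needs a cancellation.

From outside we use only the classical linear facts listed in Section 2. The parabolic spaces and the use of an approximate solution for the initial data follow Beale. Paying for the growth of $\mathcal F_n$ with the decay of low norms is the idea of Guo and Tice. Bounding iterates in a high norm and contracting in a lower one is Kato's device [K].

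Besides the proof, the larger parameter regime is new. At high frequency it allows $A\lesssim\omega^{-2}$, where [ATWY] requires $A\lesssim\omega^{-3}$ or $A\lesssim\omega^{-2N-2}$. In the added region the admissible size of the data may depend on $\omega$.

## 2. Tools

Throughout, $r$ and $\ell$ are integers in $[3,2n+1]$. Constants may depend on $\Omega,g,\mu,n,a_*$ and an upper bound for $\sigma$. Functions are defined for all $t\in\mathbb R$. Set
$$P^k=L^2(\mathbb R;H^k(\Omega))\cap H^{k/2}(\mathbb R;L^2(\Omega)),$$
with norm $\|\cdot\|_k$. The analogous norm on $\Sigma$ or $\Sigma_b$ is $|\cdot|_k$. Purely spatial norms are written out in full. We also put
$$\Lambda=(1-\Delta')^{1/2},\qquad B=g-\sigma\Delta',\qquad \rho=(1+t^2)^{1/2},\qquad S(u,p)=pI-\mu\mathbb Du .$$

We use the following facts. See [LM] for (S1) and (S2), and [ADN, B1] for (S3) and (S4).

**(S1)** The operators $\nabla$ and $\partial_t$ lower the index $k$ by $1$ and $2$. For $k>1$, restriction to the boundary lowers it by $1/2$, and $P^k\subset C_b(\mathbb R;H^{k-1})$. Also $\|E\eta\|_{H^k}\approx\|\eta\|_{H^{k-1/2}}$ for $k\ge0$.

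**(S2)** Let $f\in H^s(\mathbb R)$ have values in a Hilbert space, with $s\ge0$ and $s-\frac12\notin\mathbb Z$. If $\partial_t^jf(0)=0$ for all $j<s-\frac12$, then $\|1_{t<0}f\|_{H^s}\lesssim\|f\|_{H^s}$. A function $f\in H^{1/2}(0,T)$ extends by zero to $H^{1/2}(-\infty,T)$ if and only if $\int_0^T\|f\|^2\,dt/t<\infty$.

**(S3)** Korn's inequality holds: $\|v\|_{H^1}\lesssim\|\mathbb Dv\|_{L^2}+\|v\|_{L^2(\Sigma_b)}$. Let $\mathsf V=\{v\in H^1:\operatorname{div}v=0,\ v|_{\Sigma_b}=0\}$. A weak solution $u\in\mathsf V$ of $\operatorname{div}S(u,p)=F$, $S(u,p)e_3|_\Sigma=H$ has a unique pressure, and
$$\|u\|_{H^r}+\|p\|_{H^{r-1}}\lesssim\|F\|_{H^{r-2}}+\|H\|_{H^{r-3/2}}.$$

**(S4)** Let $Q$ be the $L^2$-orthogonal projection onto $\{\nabla q:q\in H^1,\ q|_\Sigma=0\}$. Thus $Qv=0$ means that $\operatorname{div}v=0$ and $v_3|_{\Sigma_b}=0$. The operator $Q$ is bounded on $H^k$ for $k\ge0$. If $v_3|_{\Sigma_b}=0$ and $k\ge1$, then $\|Qv\|_{H^k}\lesssim\|\operatorname{div}v\|_{H^{k-1}}$.

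**Lemma 1 (products).** If $i,j\ge k\ge0$, $i+j\ge k+3$ and $\alpha\in\mathbb R$, then
$$\|yz\|_k\lesssim\|y\|_i\|z\|_j, \tag{3}$$
$$\|\rho^\alpha yz\|_k\lesssim\|\rho y\|_3\|\rho^{\alpha-1}z\|_k+\|\rho^{\alpha-1}y\|_k\|\rho z\|_3. \tag{4}$$

*Proof.* Extend the functions to $x_3\in\mathbb R$ by higher-order reflection. Then $P^k$ has Fourier weight $\vartheta^k$, where $\vartheta=(1+|\tau|+|\xi|^2)^{1/2}$, and $\vartheta^{-s}\in L^2$ for $s>5/2$. In the convolution $\hat y*\hat z$, let $\vartheta_1,\vartheta_2$ belong to the two factors. Where $\vartheta_2\le\vartheta_1$ we have
$$\vartheta^k\lesssim\vartheta_1^k\le\vartheta_1^i\vartheta_2^{j}\,\vartheta_2^{-3},$$
and the other region is symmetric. Young's inequality gives (3). The same splitting gives $\|yz\|_k\lesssim\|y\|_3\|z\|_k+\|y\|_k\|z\|_3$.

Let $\chi_q$, $q\in\mathbb Z$, be the integer translates of a bump function in $t$, with $\sum\chi_q^2=1$. Then $\|\rho^\alpha f\|_k^2\approx\sum_q\rho(q)^{2\alpha}\|\chi_qf\|_k^2$, and the same holds with $\chi_q^2$ in place of $\chi_q$. Apply the previous inequality to $(\chi_qy)(\chi_qz)$ and sum to get (4). ∎

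## 3. The system as a perturbation of a linear one

Multiply the momentum equation by $M^\top$ and the stress condition by $J^{-1}M^\top$. Since $M^\top\mathcal A=I$ and $\mathbf n=J\mathcal Ae_3$, they become
$$u_t+\operatorname{div}S(u,p)=F,\qquad S(u,p)e_3=(B+a)\eta\,e_3+H\ \text{ on }\Sigma,$$
where
$$
\begin{aligned}
F&=(I-M^\top)u_t+\mu(M^\top\operatorname{div}_{\mathcal A}\mathbb D_{\mathcal A}u-\operatorname{div}\mathbb Du)+M^\top(J^{-1}\varphi_t\partial_3u-u\cdot\nabla_{\mathcal A}u),\\
H&=\mu\big(M^\top(\mathbb D_{\mathcal A}u)\mathcal A-\mathbb Du\big)e_3+\sigma\big(\Delta'\varphi-\mathfrak H(\varphi)\big)e_3 .
\end{aligned}
$$
Both are functions on $\Omega$, and neither contains the pressure. Next put
$$Z=Z(u,\varphi)=(u\cdot\nabla\varphi)e_3-(\partial_3\varphi)u,\qquad\text{so that}\qquad \operatorname{div}Z=\partial_3u\cdot\nabla\varphi-\partial_3\varphi\operatorname{div}u .$$
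Then $\operatorname{div}(u-Z)=J\operatorname{div}_{\mathcal A}u$ in $\Omega$, $(u-Z)_3=u\cdot\mathbf n$ on $\Sigma$, and $Z_3=u'\cdot\nabla'\varphi=0$ on $\Sigma_b$.

We need only the form of these expressions. Each is a finite sum of terms $c(\nabla\varphi)\,yz$, with $c$ analytic near $0$ and factors as follows.

| Expression | Factors $(y,z)$ |
|---|---|
| $F$ | $(\nabla\varphi,u_t)$, $(\nabla\varphi,\nabla^2u)$, $(u,\nabla u)$, $(\varphi_t,\nabla u)$, $(\nabla^2\varphi,\nabla u)$ |
| $Z_t$ | $(\nabla\varphi,u_t)$, $(\nabla\varphi_t,u)$ |
| $H,\ Z,\ \operatorname{div}Z$ | $(\nabla\varphi,u)$, $(\nabla\varphi,\nabla u)$, $(\nabla\varphi,\sigma\nabla^2\varphi)$ |

Write $U=(u,p,\eta)$, and let $h^\circ$ denote $h|_\Sigma$ minus its mean. Define
$$
\begin{aligned}
LU&=\big(u_t+\operatorname{div}S(u,p),\ \ Qu,\ \ u'|_{\Sigma_b},\ \ S(u,p)e_3|_\Sigma-(B+a)\eta e_3,\ \ \eta_t-u_3^\circ\big),\\
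\mathcal T(w,\eta)&=\big(0,0,0,0,(w'\cdot\nabla'\eta)^\circ\big),\qquad L_wU=LU+\mathcal T(w,\eta),\\
\mathcal N(U)&=(F,\ QZ,\ 0,\ H|_\Sigma,\ 0).
\end{aligned}
$$
The equation $Q(u-Z)=0$ forces $u\cdot\mathbf n$ to have mean zero. Hence (1) is equivalent to
$$L_uU=\mathcal N(U). \tag{5}$$

We measure unknowns, and data $f=(f_1,\dots,f_5)$ with $f_2=Qf_2$ and $f_5=f_5^\circ$, by
$$
\begin{aligned}
\|U\|_{X_r}&=\|u\|_r+\|\nabla p\|_{r-2}+|p|_{r-3/2}+\|\varphi\|_{r-1}+\|\varphi_t\|_{r-1}+\sigma\|\varphi\|_{r+1},\\
\|f\|_{Y_r}&=\|f_1\|_{r-2}+\|f_2\|_r+|f_3|_{r-1/2}+|f_4|_{r-3/2}+\|Ef_5\|_{r-1}.
\end{aligned}
$$
The trace of $p$ is taken on $\Sigma$. By (S1), (S4) and the inclusion $P^{r-2}\subset H^{(r-3)/2}(\mathbb R;H^1)$,
$$\|Eh^\circ\|_{r-1}\lesssim\|h\|_{r-1}+\|h_t\|_{r-2},\qquad \|QZ\|_r\lesssim\|Z\|_{r-1}+\|\operatorname{div}Z\|_{r-1}+\|Z_t\|_{r-2}. \tag{6}$$
In particular $L:X_r\to Y_r$ is bounded.

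## 4. The linear estimate

Let $\Pi_R$ be the projection onto horizontal frequencies $|k|\le R$. It commutes with $L$.

**Proposition 2.** There is $\gamma>0$, independent of $a_*$, such that if $\sup|a|\le\gamma$, $U=\Pi_RU\in X_r$ and $f=LU$, then
$$\|U\|_{X_r}^2\lesssim\|f\|^2_{Y_r}+|\mathcal W|,\qquad \mathcal W=\int_{\mathbb R}(\Lambda^{2r-2}B\eta,f_5)_\Sigma\,dt .$$
The constant does not depend on $R$.

*Proof.* Write $\|f\|=\|f\|_{Y_r}$ and $D=\|\Lambda^{r-1}u\|_{L^2H^1}$. The constants in Steps 1 and 2 do not depend on $a_*$.

*Step 1: the velocity controls the surface.* For $k\ne0$ let $\theta=(1+x_3/b)^2e^{|k|x_3}$ and
$$\psi=e^{ik\cdot x'}\big(ik|k|^{-2}\partial_3\theta,\ \theta\big)\in\mathsf V .$$
On $\Sigma$ we have $\psi_3=e^{ik\cdot x'}$ and $|\psi|\lesssim1$. Moreover $\|\psi\|_{L^2}\lesssim|k|^{-1/2}$ and $\|\psi\|_{H^1}\lesssim|k|^{1/2}$. Take the Fourier transform in $(t,x')$ and test the first equation with $\psi$:
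$$(g+\sigma|k|^2)|\hat\eta|\lesssim|\tau||k|^{-1/2}\|\hat u\|_{L^2}+|k|^{1/2}\|\widehat{\nabla u}\|_{L^2}+|k|^{-1/2}\|\hat f_1\|_{L^2}+|\hat f_4|+|\widehat{a\eta}| .$$
If $|\tau|\le|k|^2$, the first term on the right is bounded by the second. If $|\tau|>|k|^2$, we use the fifth equation instead:
$$(g+\sigma|k|^2)|\hat\eta|\lesssim|\tau\hat\eta|\le|\hat u_3(x_3=0)|+|\hat f_5|.$$
Multiply by $|k|^{r-3/2}$ and apply Plancherel. For small $\gamma$ the term $a\eta$ is absorbed, and
$$\|B\eta\|_{L^2H^{r-3/2}}\lesssim D+\|f\|. \tag{7}$$

*Step 2: the energy identity.* Test the first equation with $v=\Lambda^{2r-2}u$ and integrate over $t\in\mathbb R$. The exact time derivatives drop out, leaving
$$\frac\mu2\|\mathbb D\Lambda^{r-1}u\|^2_{L^2L^2}=\mathcal W+\int_{\mathbb R}\Big[(f_1,v)+(p,\operatorname{div}v)+(Se_3,v)_{\Sigma_b}-(f_4,v)_\Sigma-a(\eta,v_3)_\Sigma\Big]dt .$$
We have $\operatorname{div}u=\operatorname{div}f_2$ and $u|_{\Sigma_b}=(f_3,f_2\cdot e_3)$. So the first four terms in the bracket contribute $O(\|f\|\|U\|_{X_r})$. By (7), the last contributes $O(\gamma D(D+\|f\|))$. For small $\gamma$, Korn's inequality gives
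$$D^2\lesssim\|f\|^2+\|f\|\|U\|_{X_r}+|\mathcal W|. \tag{8}$$

*Step 3: the Stokes system.* Put $h=S(u,p)e_3|_\Sigma$. We claim that
$$\|u\|_r+\|\nabla p\|_{r-2}+|p|_{r-3/2}\lesssim\|f_1\|_{r-2}+\|f_2\|_r+|f_3|_{r-1/2}+|h|_{r-3/2}. \tag{9}$$
Let $z=x_3+b$ and $\vartheta=(1+|\tau|+|k|^2)^{1/2}$, and define $\zeta$ by $\hat\zeta=ze^{-\vartheta z}(\hat f_3-\hat f_2'|_{\Sigma_b})$. The field $f_2+(\partial_3\zeta,-\operatorname{div}'\zeta)$ has $P^r$ norm $\lesssim\|f_2\|_r+|f_3|_{r-1/2}$. Subtracting it from $u$ reduces (9) to the case $f_2=f_3=0$, in which $u(t)\in\mathsf V$.

Now transform in $t$ only, and put $s=(1+|\tau|)^{1/2}$. Testing with $\hat u$ gives
$$i\tau\|\hat u\|_{L^2}^2+\tfrac\mu2\|\mathbb D\hat u\|_{L^2}^2=(\hat f_1,\hat u)-(\hat h,\hat u)_\Sigma .$$
Korn's inequality and $\|\hat u\|^2_{L^2(\Sigma)}\lesssim\|\hat u\|_{L^2}\|\hat u\|_{H^1}$ yield
$$s\|\hat u\|_{L^2}+\|\hat u\|_{H^1}\lesssim s^{-1}\|\hat f_1\|_{L^2}+s^{-1/2}\|\hat h\|_{L^2}.$$
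Multiplying by $s^{r-1}$ gives the required bound for $s^r\|\hat u\|_{L^2}$. By (S3),
$$\|\hat u\|_{H^r}\lesssim\|\hat f_1\|_{H^{r-2}}+\|\hat h\|_{H^{r-3/2}}+s^2\|\hat u\|_{H^{r-2}},$$
and the last term is at most $\epsilon\|\hat u\|_{H^r}+C_\epsilon s^r\|\hat u\|_{L^2}$. This bounds $\|u\|_r$. The equation and the stress condition then bound $\nabla p$ and $p|_\Sigma$, which proves (9).

*Step 4: conclusion.* Multiplication by $a$ is bounded for $|\cdot|_{r-3/2}$, because $(r-\frac32)/2<n$. Hence $|h|_{r-3/2}\lesssim\|f\|+|B\eta|_{r-3/2}$. Splitting frequencies at $|\tau|=|k|^2/\epsilon$ gives
$$|B\eta|_{r-3/2}\le C_\epsilon\|B\eta\|_{L^2H^{r-3/2}}+C\epsilon|\eta_t|_{r-3/2}.$$
By the fifth equation and (6), $|\eta_t|_{r-3/2}\lesssim\|\varphi_t\|_{r-1}\lesssim\|u\|_r+\|f\|$. Also
$$\|\varphi\|_{r-1}+\sigma\|\varphi\|_{r+1}\lesssim\|B\eta\|_{L^2H^{r-3/2}}+\|\varphi_t\|_{r-1}.$$
For small $\epsilon$, (7) and (9) therefore give $\|U\|_{X_r}\lesssim D+\|f\|$. Combine this with (8). ∎

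From now on $\sup|a|\le\gamma$.

## 5. Time weights

We trade one derivative for one power of $\rho$, and we let the top norm of $\varphi$ grow:
$$
\|U\|_{\mathcal X_r}=\sum_{\ell=3}^r\|\rho^{r-\ell}U\|_{X_\ell}+\|\rho^{-1}\varphi\|_r,\qquad
\|f\|_{\mathcal Y_r}=\sum_{\ell=3}^r\Big(\|\rho^{r-\ell}f\|_{Y_\ell}+\|\rho^{r-\ell}f_5\|_{L^2(0,\infty;H^{\ell-1/2})}\Big).
$$
Using the term of index $\ell+1$ when $\ell<r$, we see that
$$\|\rho^{r-\ell-1}\varphi\|_\ell\le\|U\|_{\mathcal X_r}\qquad(3\le\ell\le r). \tag{10}$$

**Lemma 3 (the nonlinearity).** Let $\varepsilon$ be small.

(a) The map $(u,\varphi)\mapsto(F,H,Z)$ sends the $\varepsilon$-ball of $P^r\times P^{r+1}$ into $P^{r-2}\times P^{r-1}\times P^r$, with Lipschitz constant $O(\varepsilon)$.

(b) If $r\ge7$, then $\mathcal N$ sends the $\varepsilon$-ball of $\mathcal X_r$ into $\mathcal Y_r$, with Lipschitz constant $O(\varepsilon)$. If $w$ is the velocity component of $W$, then
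$$\sum_{\ell=3}^r\|\rho^{r-\ell}\mathcal T(w,\eta)\|_{Y_\ell}\lesssim\|W\|_{\mathcal X_r}\|U\|_{\mathcal X_r},\qquad \|\mathcal T(w,\eta)\|_{\mathcal Y_r}\lesssim\|W\|_{\mathcal X_r}\|U\|_{\mathcal X_{r+1}}. \tag{11}$$

*Proof.* (a) By (3), $P^r$ is an algebra, it multiplies $P^k$ for $k\le r$, and $P^{r-1}\cdot P^{r-1}\subset P^{r-2}$. Expand each $c(\nabla\varphi)$ in its power series and use the table.

(b) Fix $\ell$ and put $\alpha=r-\ell$. Let $k=\ell-2$ for the first two rows of the table, and $k=\ell-1$ for the third. Consider the norm
$$\|y\|_*=\|\rho^{\alpha-1}y\|_k+\|\rho y\|_3 .$$
By (10), every factor in the relevant row satisfies $\|y\|_*\lesssim\|U\|_{\mathcal X_r}$. For the term $\|\rho y\|_3$, use level $5$ and $r-6\ge1$.

By (4), $\|\cdot\|_*$ is a Banach algebra norm up to a constant, and $\|\rho^\alpha yz\|_k\lesssim\|y\|_*\|z\|_*$. So $\rho^\alpha c(\nabla\varphi)yz$ is a convergent power series with values in $P^k$, starting at order two. With (6), this proves the claim for $\mathcal N$. It also proves the first bound in (11), because $w'\cdot\nabla'\eta=Z_3(w,\varphi)|_\Sigma$.

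For the second bound, apply (4) with $k=\ell$ to $w'\cdot\nabla'\varphi$. By (10), $\|\rho^{\alpha-1}\nabla\varphi\|_\ell\lesssim\|U\|_{\mathcal X_{r+1}}$. ∎

The second bound in (11) loses a derivative. We therefore keep the transport term in the linear operator and use a standard cancellation.

**Lemma 4 (transport).** Let $q\ge1$ and $\nu\ge0$. For real $w,\eta$ on $\Sigma$,
$$|(\Lambda^q\eta,w'\cdot\nabla'\eta)_\Sigma|\lesssim\|\eta\|_{H^{q-\nu}}T_\nu,\qquad T_\nu:=\|w\|_{H^{5/2}}\|\eta\|_{H^\nu}+\|w\|_{H^\nu}\|\eta\|_{H^{5/2}} .$$

*Proof.* Write $\langle k\rangle=(1+|k|^2)^{1/2}$. After symmetrizing, the pairing is a constant times
$$\sum_{k+l+m=0}\hat w'_m\cdot\big(\langle k\rangle^ql+\langle l\rangle^qk\big)\hat\eta_k\hat\eta_l .$$
By symmetry assume $|l|\le|k|$. The vector in parentheses is $O(\langle k\rangle^q\langle l\rangle)$. It equals $-\langle k\rangle^qm+(\langle l\rangle^q-\langle k\rangle^q)k$, so it is also $O(\langle k\rangle^q\langle m\rangle)$. Since $\langle k\rangle\lesssim\max(\langle l\rangle,\langle m\rangle)$, its length is at most
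$$C\langle k\rangle^{q-\nu}\big(\langle l\rangle^\nu\langle m\rangle+\langle m\rangle^\nu\langle l\rangle\big).$$
Now use Young's inequality and $\sum\langle m\rangle|\hat h_m|\lesssim\|h\|_{H^{5/2}}$. ∎

In place of initial data we prescribe the past of the solution. A *past* is a triple $U^-$, supported in $|t|\le1$, for which
$$\mathcal I=\|u^-\|_r+\|p^-\|_{r-1}+\|\varphi^-\|_{r+1}+\sigma^{1/2}\|\eta^-(0)\|_{H^r}<\infty .$$
Note that $\|U^-\|_{\mathcal X_r}+\|\eta^-(0)\|_{H^{r-1/2}}\lesssim\mathcal I$.

**Proposition 5 (the linear problem).** Suppose that $w=0$, or that $r\ge7$ and $w$ is the velocity of some $W$ with $\|W\|_{\mathcal X_r}\le\varepsilon$, where $\varepsilon$ is small. Let $U^-$ be a past, and let $f\in\mathcal Y_r$ equal $L_wU^-$ for $t<0$. Then there is a unique $U\in\mathcal X_r$ with $L_wU=f$ and $U=U^-$ for $t<0$. It satisfies
$$\|U\|_{\mathcal X_r}+\sup_{t\ge0}\Big(\sum_{\ell=3}^r\rho^{r-\ell}\|B^{1/2}\eta\|_{H^{\ell-1}}+\rho^{-1/2}\|\eta\|_{H^{r-1/2}}\Big)\lesssim\mathcal I+\|f\|_{\mathcal Y_r}. \tag{12}$$
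The problem is causal: for $t<T$, the solution is determined by the past and by the values of $w$ and $f$ for $t<T$.

*Proof. Step 1: uniqueness and causality.* On a time interval where $L_wU=0$, we have $u\in\mathsf V$ and
$$\frac12\frac d{dt}\Big(\|u\|_{L^2}^2+(B\eta,\eta)_\Sigma\Big)+\frac\mu2\|\mathbb Du\|_{L^2}^2=-a(\eta,u_3)_\Sigma-(B\eta,w'\cdot\nabla'\eta)_\Sigma. \tag{13}$$
Integration by parts bounds the last term by $C\|\nabla w\|_{L^\infty}(B\eta,\eta)_\Sigma$. By Korn's and Gronwall's inequalities, if $U$ vanishes for $t<0$, it vanishes for as long as $L_wU=0$. This argument is local in time.

*Step 2: the estimate for finitely many modes.* Suppose that $U=\Pi_RU\in\mathcal X_r$ has past $U^-$ and that $\Pi_RL_wU=f$. We prove (12) uniformly in $R$. Let $\alpha=r-\ell$ and $\nu=\ell-\frac12$. Then
$$L(\rho^\alpha U)=\rho^\alpha f-\rho^\alpha\Pi_R\mathcal T(w,\eta)+\alpha\dot\rho\,\rho^{\alpha-1}(u,0,0,0,\eta). \tag{14}$$
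The $Y_\ell$ norm of the last term, and the $L^2H^\nu$ norm of its fifth component, are $\lesssim\alpha\|\rho^{\alpha-1}U\|_{X_{\ell+1}}$. This is the trade of a derivative for a power of $t$. Put
$$\Theta_\alpha=\mathcal I+\|f\|_{\mathcal Y_r}+\varepsilon\|U\|_{\mathcal X_r}+\alpha\|\rho^{\alpha-1}U\|_{X_{\ell+1}},$$
where the last term is absent for $\alpha=0$. By (11), $\|L(\rho^\alpha U)\|_{Y_\ell}\lesssim\Theta_\alpha$.

Next we bound the integral $\mathcal W$ for $\rho^\alpha U$ at level $\ell$. On $t<0$, write the fifth component as $\partial_t(\rho^\alpha\eta^-)-\rho^\alpha(u_3^-)^\circ$. This part of $\mathcal W$ equals
$$\tfrac12\|B^{1/2}\Lambda^{\ell-1}\eta^-(0)\|_{L^2}^2-\int_{-1}^0\rho^{2\alpha}(\Lambda^{2\ell-2}B\eta^-,u_3^-)_\Sigma\,dt=O(\mathcal I^2).$$
On $t>0$, use (14) and Lemma 4 with $q=2\ell-2$ and $q=2\ell$, noting that $B=g-\sigma+\sigma\Lambda^2$. By (10) and (S1), with all spatial norms taken on $\Sigma$,
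$$\|\rho^\alpha T_\nu\|_{L^2_t}\le\|\rho w\|_{L^\infty H^{5/2}}\|\rho^{\alpha-1}\eta\|_{L^2H^\nu}+\|\rho^\alpha w\|_{L^2H^\nu}\|\eta\|_{L^\infty H^{5/2}}\lesssim\varepsilon\|U\|_{\mathcal X_r}.$$
So the integrand of $\mathcal W$ has $L^1(0,\infty)$ norm
$$\lesssim\Theta_\alpha\|\rho^\alpha B\eta\|_{L^2H^{\ell-3/2}}\lesssim\Theta_\alpha\|\rho^\alpha U\|_{X_\ell}.$$
Proposition 2 gives $\|\rho^\alpha U\|_{X_\ell}\lesssim\Theta_\alpha$. By induction on $\alpha$, all these norms are $\lesssim\Theta_0$. The same bounds control the time derivative of $\|\rho^\alpha B^{1/2}\Lambda^{\ell-1}\eta\|_{L^2}^2$ in $L^1(0,\infty)$. So the sum inside the supremum in (12) is also $\lesssim\Theta_0$.

Finally take $\nu=r-\frac12$ and $q=2\nu$ in Lemma 4. The fifth equation gives
$$\|\eta(t)\|_{H^\nu}\lesssim\mathcal I+\int_0^ty,\qquad y=\|u_3\|_{H^\nu(\Sigma)}+\|f_5\|_{H^\nu}+T_\nu,\qquad\|y\|_{L^2(0,\infty)}\lesssim\Theta_0 .$$
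Cauchy–Schwarz bounds $\rho^{-1/2}\|\eta\|_{H^\nu}$. Hardy's inequality bounds $\|\rho^{-1}\eta\|_{L^2H^\nu}$, and hence $\|\rho^{-1}\varphi\|_r$. So the left side of (12) is $\lesssim\Theta_0$. Absorbing $\varepsilon\|U\|_{\mathcal X_r}$ proves (12).

*Step 3: existence for finitely many modes and zero past.* First let $a=w=0$. By Proposition 2, $L:\Pi_RX_r\to\Pi_RY_r$ is bounded below, so its range is closed.

Suppose that the time frequencies of $f$ lie in a compact subset of $\mathbb R\setminus\{0\}$. Remove $f_2,f_3$ as in the proof of (9), and substitute $\hat\eta=(\hat u_3+\hat f_5)/(i\tau)$. What remains is a variational problem on $\Pi_R\mathsf V$ with the form
$$i\tau(\hat u,v)+\tfrac\mu2(\mathbb D\hat u,\mathbb Dv)+(i\tau)^{-1}(B\hat u_3,v_3)_\Sigma .$$
Its real part is coercive, so Lax–Milgram and (S3) give a solution in $X_r$. Such $f$ are dense, so $L$ is onto.

If $f=0$ for $t<0$, the energy in (13) is nonincreasing and integrable on $(-\infty,0)$. Hence $U=0$ there. If also $f\in\mathcal Y_r$, then induction with (14) gives $L(\rho^\alpha U)\in Y_{r-\alpha}$, and Step 1 identifies $\rho^\alpha U$ with the solution in $X_{r-\alpha}$.

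Thus $L$ is an isomorphism between the subspaces of $\Pi_R\mathcal X_r$ and $\Pi_R\mathcal Y_r$ of functions vanishing for $t<0$. Step 2 holds uniformly for $(\theta a,\theta w)$ with $0\le\theta\le1$. By the method of continuity, $\Pi_RL_w$ is an isomorphism between the same spaces for the given $a$ and $w$.

*Step 4: the limit $R\to\infty$.* Solve $\Pi_RL_wV_R=\Pi_R(f-L_wU^-)$ with zero past, and put $U_R=\Pi_RU^-+V_R$. Then
$$\Pi_RL_wU_R=\Pi_Rf-\Pi_R\mathcal T\big(w,(1-\Pi_R)\eta^-\big).$$
By (3), the last term has $\mathcal Y_r$ norm $\lesssim\|w\|_r\|(1-\Pi_R)\varphi^-\|_{r+1}\to0$. Step 2 bounds $U_R$ uniformly. A weak limit solves the problem and satisfies (12). ∎

## 6. From initial data to a past

In this section $r=2n+1$.

### Formal time derivatives

Put $\pi=2\mu\partial_3u_3+(B+a)\varphi+H_3$ and $G=\mu\operatorname{div}\mathbb Du+F-\nabla\pi$. The normal stress condition says that $p=\pi$ on $\Sigma$. Projecting the momentum equation, we find that solutions satisfy
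$$\varphi_t=E(u-Z)_3^\circ,\qquad u_t=(I-Q)G+QZ_t,\qquad\nabla(p-\pi)=Q(G-Z_t),\quad (p-\pi)|_\Sigma=0. \tag{15}$$

A *jet* of order $k$ is a list $(y_j)_{0\le2j\le k}$, standing for the derivatives $\partial_t^jy$ at one instant. Its norm is $[y]_k=\sum_j\|y_j\|_{H^{k-2j}}$. Leibniz's rule and Sobolev multiplication in three dimensions give
$$[yz]_k\lesssim[y]_i[z]_j\qquad(i,j\ge k,\quad i+j\ge k+2). \tag{16}$$
This is (3) with every index lowered by one. So Lemma 3(a) holds for jets, with the same shift.

Read the first two equations of (15) as equations for a jet $u$ of order $2n$ and a jet $\varphi$ of order $2n+1$, with $u_0,\varphi_0$ given. Their linear part expresses $(u_{j+1},\varphi_{j+1})$ boundedly through earlier entries. The rest is analytic and vanishes to second order. For small $(u_0,\varphi_0)$, the implicit function theorem gives a solution that depends analytically on $u_0$, $\varphi_0$, $\sigma$ and the derivatives of $a$ of order less than $n$. With $p$ defined by (15),
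$$[u]_{2n}+[p]_{2n-1}+[\varphi]_{2n+1}\lesssim\|u_0\|_{H^{2n}}+\|\varphi_0\|_{H^{2n+1}}. \tag{17}$$

There is no other solution, small or not. Indeed, $\varphi_{j+1}$ is determined by earlier entries. The entry $u_{j+1}$ then occurs on the right side only through a linear operator whose norm on $L^2$ is $O(\|\nabla\varphi_0\|_{L^\infty})$.

These jets are the formal time derivatives in the definition of compatibility.

### The past

**Lemma 6.** For small $n$-compatible data there is a past $U^-$ with $(u^-,\eta^-)(0)=(u_0,\eta_0)$ such that
$$f^-:=1_{t<0}\big(L_{u^-}U^--\mathcal N(U^-)\big)\qquad\text{satisfies}\qquad\mathcal I+\|f^-\|_{\mathcal Y_r}\lesssim\delta_n .$$

*Proof.* Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Extend the $u_j$ to $\Sigma\times\mathbb R$ and set
$$u^-=\sum_j\frac{t^j}{j!}\,\chi\big(t(1-\Delta)\big)u_j .$$
Define $p^-$ in the same way, and $\eta^-$ with $\eta_j=\varphi_j|_\Sigma$ and $\chi(t\Lambda^2)$. The time transform of $t^j\chi(t\langle\xi\rangle^2)$ is $\langle\xi\rangle^{-2j-2}$ times a Schwartz function of $\tau/\langle\xi\rangle^2$. So each factor $|\tau|$ in a norm costs $\langle\xi\rangle^2$, and (17) gives $\mathcal I\lesssim\delta_n$.

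By Lemma 3(a), the residual $e=L_{u^-}U^--\mathcal N(U^-)$ has $\|e\|_{Y_r}\lesssim\delta_n$. By (15) and compatibility, $\partial_t^je(0)=0$ for $j<n$, and also $\partial_t^ne_2(0)=0$.

Since $f^-$ is supported in $[-1,0]$, it remains to show that multiplication by $1_{t<0}$ preserves the time regularity required in $Y_r$. For $e_3$, $e_4$ and $Ee_5$ the exponents are $n+\frac14$, $n-\frac14$ and $n$, so (S2) applies. For $e_1$ and $e_2$ they are the borderline values $s=n-\frac12$ and $s=n+\frac12$. We treat these by shifting a quarter of a spatial derivative.

Let
$$\tilde P^k=L^2(\mathbb R;H^k)\cap H^{k/2+1/8}(\mathbb R;H^{-1/4}),$$
which has Fourier weight $\vartheta^{k+1/4}\langle\xi\rangle^{-1/4}$. The proof of (3) works in these spaces, because
$$\langle\xi_1+\xi_2\rangle^{-1/4}\lesssim\langle\xi_1\rangle^{-1/4}\vartheta_2^{1/4}\qquad\text{and}\qquad 3-\tfrac14>\tfrac52 .$$
Hence so does Lemma 3(a). Since $|\tau|$ costs $\langle\xi\rangle^2$, and $E$ maps $H^{-3/4}(\Sigma)$ to $H^{-1/4}(\Omega)$, the triple $(u^-,p^-,\varphi^-)$ is $O(\delta_n)$ in $\tilde P^r\times\tilde P^{r-1}\times\tilde P^{r+1}$. By duality, $Q$ is bounded on $H^{-1/4}=(H^{1/4})^*$. Therefore $e_1$ and $e_2$, with their respective values of $s$, are $O(\delta_n)$ in
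$$H^{s-1/8}(\mathbb R;H^{1/4})\cap H^{s+1/8}(\mathbb R;H^{-1/4}).$$
Fact (S2) applies in both spaces. By Cauchy–Schwarz, their intersection embeds in $H^s(\mathbb R;L^2)$. ∎

It now suffices to solve
$$L_uU=\mathcal N(U)+f^-\ \text{ on }\mathbb R,\qquad U=U^-\ \text{ for }t<0. \tag{18}$$
A solution attains the data by continuity in time, and it solves (5) for $t>0$.

## 7. Proofs of the theorems

We first fix a small $\varepsilon$, and then take $\delta=\delta_n\ll\varepsilon$.

### 7.1 Existence in Theorem B

Let $r=2n+1$, and let
$$\mathcal B=\{V:\ \|V\|_{\mathcal X_r}\le\varepsilon,\ V=U^-\text{ for }t<0\}.$$
This set contains $U^-$. For $V\in\mathcal B$ with velocity $v$, let $\Psi V$ be the solution with past $U^-$ of
$$L_v(\Psi V)=\mathcal N(V)+f^- .$$
The right side equals $L_vU^-$ for $t<0$, so Proposition 5 applies. With Lemmas 3 and 6 it gives
$$\|\Psi V\|_{\mathcal X_r}\le C\big(\delta+\|V\|_{\mathcal X_r}^2\big)\le\varepsilon .$$
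For $V,\bar V\in\mathcal B$, let $\bar\eta$ be the surface component of $\Psi\bar V$. The difference $\Psi V-\Psi\bar V$ has zero past, and
$$L_v(\Psi V-\Psi\bar V)=\mathcal N(V)-\mathcal N(\bar V)-\mathcal T(v-\bar v,\bar\eta).$$
Proposition 5 and Lemma 3(b), at level $r-1\ge7$, give
$$\|\Psi V-\Psi\bar V\|_{\mathcal X_{r-1}}\le C\varepsilon\|V-\bar V\|_{\mathcal X_{r-1}} .$$
By weak compactness, $\mathcal B$ is complete in the $\mathcal X_{r-1}$ metric. So $\Psi$ has a fixed point $U$. It solves (18), and the left side of (12) is $O(\delta)$.

The same argument works with $r=2n\ge8$ and gives the same $U$. We use this in Section 7.4.

### 7.2 Existence in Theorem A

Here $r=3$ and constants may depend on $\sigma$, so $\|\varphi\|_4\lesssim\|U\|_{X_3}$. Let $\mathcal B$ consist of the triples $V=(v,q,\zeta)$ with $\|e^{\lambda t}V\|_{X_3}\le\varepsilon$ and $V=U^-$ for $t<0$. Using Proposition 5 with $w=0$ and past $e^{\lambda t}U^-$, define $\Psi V$ by
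$$L(e^{\lambda t}\Psi V)=e^{\lambda t}\big(\lambda(v,0,0,0,\zeta)+\mathcal N(V)-\mathcal T(v,\zeta)+f^-\big).$$
Apply the proof of Lemma 3(a), placing the weight on one factor of each product. Unweighted norms are bounded by weighted ones, since $V=0$ for $t<-1$. It follows that the right side, as a map into $\mathcal Y_3$, is Lipschitz with constant $O(\lambda+\varepsilon)$.

For small $\lambda$ and $\varepsilon$, the map $\Psi$ is therefore a contraction of $\mathcal B$. Its fixed point $U$ solves (18), and the left side of (12) for $e^{\lambda t}U$ is $O(\delta)$.

### 7.3 Reading off the functionals

Consider Theorem B, with $r=2n+1$. The bound for $\mathcal F_n$ is part of (12). For $t>0$ we have $\eta_t=(u-Z)_3|_\Sigma$.

*Dissipation.* The $X_r$ norm controls the terms of $\int\mathcal D_n$ that involve $u$, $p$, undifferentiated $\eta$, or $\|\eta_t\|_{H^{2n-1}}$. The others are controlled by the traces of $(u-Z)_t\in P^{r-2}$ and $\sigma(u-Z)\in P^r$. The first of these is $O(\delta)$ by the proof of Lemma 3(b), and the second by (3).

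*Energy.* Fix $2\le m\le n$ and $t\ge0$, and put $\beta=\delta\rho(t)^{-2(n-m)}$. Use (12) and the proof of Lemma 3(b) at level $\ell=2m+1$. By (S1), at time $t$,
$$\|B^{1/2}\eta\|_{H^{2m}}+[u]_{2m-2}+[\nabla u]_{2m-1}+[\varphi]_{2m}+[\varphi_t]_{2m-1}+\sigma[\varphi]_{2m+1}+[H]_{2m-1}\lesssim\beta .$$
For $\|\varphi\|_{H^{2m}}$ we used that both $\varphi$ and $\varphi_t$ lie in weighted $L^2H^{2m}$.

By (16), jets of order $2m-2$ form an algebra. So the table gives
$$[F]_{2m-2}+[Z_t]_{2m-2}\lesssim\beta+\delta[u_t]_{2m-2}.$$
Now (15) yields $[u_t]_{2m-2}+[p]_{2m-1}\lesssim\beta$.

The terms $\partial_t^j\eta$ of $\mathcal E_m$ with $j\ge2$ are bounded by $[u_t-Z_t]_{2m-2}\lesssim\beta$. For $j=1$,
$$\|\eta_t\|_{H^{2m-1/2}}\lesssim\|u\|_{H^{2m}}\big(1+\|\varphi\|_{H^3}\big)+\|u\|_{H^2}\|\varphi\|_{H^{2m+1}}\lesssim\beta+\delta^2\rho^{-(2n-2)+1/2}\lesssim\beta .$$
Thus $\mathcal E_m\lesssim\beta^2$, which proves (2).

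For Theorem A, the dissipation is read off in the same way from $e^{\lambda t}U\in X_3$ and $e^{\lambda t}Z\in P^3$. By (12) and (S1),
$$\|u\|_{H^2}+\|\eta\|_{H^3}\lesssim\delta e^{-\lambda t}.$$
Then (17), applied at time $t$, bounds $u_t$ and $p$. Finally, $\|Z\|_{H^2}\lesssim\|u\|_{H^2}\|\varphi\|_{H^3}$ bounds $\eta_t$ in $H^{3/2}$.

### 7.4 Uniqueness in the energy class

Let $\bar U$ be another solution in the energy class with the same data. Extend it by $U^-$ to $t<0$. By uniqueness of jets, $\bar U$ and $U$ have the same $\partial_t^ju(0)$ for $j<n$ and the same $\partial_t^j\eta(0)$ for $j\le n$.

Suppose that the largest time $T\ge0$ up to which they agree is finite. Put
$$v=\bar u-u,\qquad\psi=\bar\varphi-\varphi,\qquad V=(v,0,\bar\eta-\eta).$$
Let $r=2n$ in Theorem B and $r=3$ in Theorem A. We claim that, locally near $t=T$,
$$v,\psi\in P^r,\qquad\psi_t\in P^{r-1},\qquad\sigma\psi\in P^{r+1}. \tag{19}$$
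All of this follows from the finiteness of $\mathcal E_n$ and $\int\mathcal D_n$ and from the matching of time derivatives, except for $v_t\in H^{1/2}_tL^2$ in Theorem A.

In that case, consider a short interval $(T,T_1)$. There $(u,\varphi)$ and $(\bar u,\bar\varphi)$ are continuous and small in $H^2\times H^3$. They belong to
$$(L^2H^3\cap H^1H^1)\times H^1H^3\ \subset\ H^{1/2}_t(H^2\times H^3).$$
Their difference belongs to the same space on $(-\infty,T_1)$, so it satisfies the integral condition in (S2) at $T$. By Section 6 with $n=1$, $u_t\in L^2$ is a Lipschitz function of $(u,\varphi,a)\in H^2\times H^3\times\mathbb R$. Lipschitz maps preserve $H^{1/2}$, so $v_t\in H^{1/2}(T,T_1;L^2)$. Since $\|v_t\|_{L^2}\lesssim\|(v,\psi)\|_{H^2\times H^3}$, the function $v_t$ also satisfies the integral condition. This proves (19).

Let $\chi_h(t)=\chi((t-T)/h)$. On $H^s$ functions of time that vanish for $t<T$, multiplication by $\chi_h$ is bounded uniformly for $h\le1$, by Poincaré's inequality and interpolation. It tends strongly to $0$ as $h\to0$, because functions vanishing near $T$ are dense. By (19), $U+\chi_hV\in\mathcal B$ for small $h$.

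The velocity and surface of $U+\chi_hV$ agree with those of $\bar U$ up to some time $T_2>T$. The map $\Psi$ ignores the pressure, and $\bar U$ solves (18). By causality, every iterate $\Psi^k(U+\chi_hV)$, $k\ge1$, equals $\bar U$ for $t<T_2$. These iterates converge to $U$. This contradicts the choice of $T$ and completes the proofs of Theorems A and B. ∎

### 7.5 Proof of Theorem C

The jets depend continuously on $(u_0,\eta_0,\sigma)$, so the limit data are compatible for $\sigma=0$. They also satisfy $\delta_n\le\kappa$.

The solutions are uniformly bounded in the norm given by (2) with $\sigma=0$. By Arzelà–Ascoli, every subsequence has a further subsequence that converges uniformly on bounded time intervals, together with all derivatives occurring in (1). The limit solves (1) with $\sigma=0$ and attains the limit data. It lies in the energy class by weak lower semicontinuity.

By uniqueness, this limit is the solution given by Theorem B, so the whole sequence converges to it. The uniform bound then gives convergence under every compact embedding. ∎
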